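# The optimal error profile of quantized matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordentlich and Polyanskiy constructed a universal quantizer for matrix multiplication that is optimal on average for iid Gaussian matrices. We improve their entrywise guarantee at every fixed nonzero angle cosine ρ between the two columns, and prove that no Gaussian-optimal scheme can improve our constant V(ρ) on any interval. We also determine the exact minimax error when both matrices are quantized, and the Gaussian distortion-rate function for unequal rates. Our encoders use O(n log n) operations per column.

## 1. The problem and previous results

Let $A\in\mathbb R^{n\times a}$, $B\in\mathbb R^{n\times b}$ and $C=A^\top B$. A *scheme* of rates $(R_1,R_2)$ has shared randomness $\omega$, encoders $f_1(A,\omega)\in[2^{naR_1}]$ and $f_2(B,\omega)\in[2^{nbR_2}]$, and a decoder computing $\hat C$ from the two messages and $\omega$. We allow $R_2=\infty$, the *one-sided* case, in which the decoder sees $B$. Rates are positive and fixed, and $n\to\infty$.

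Let $\bar a_i,\bar b_j$ be the columns with their means subtracted, and put
$$\nu_{ij}=\frac{\|\bar a_i\|^2\|\bar b_j\|^2}{n},\qquad \rho_{ij}=\frac{\bar a_i^\top\bar b_j}{\|\bar a_i\|\|\bar b_j\|},\qquad \mathrm{err}_{ij}=E(C_{ij}-\hat C_{ij})^2 ,$$
with $\rho_{ij}=0$ if $\nu_{ij}=0$. The *Gaussian distortion* is $D_n=E\|C-\hat C\|_F^2/(nab)$, for independent $A,B$ with iid $N(0,1)$ entries.

Take $R_1=R_2=R$. Let $R^*\approx0.906$ be the positive solution of $2^{2R^*}=1+4R^*\ln2$. Put $\kappa=\min\{1,R/R^*\}$ and $\Gamma=1-\kappa(1-2^{-2R/\kappa})^2$. The main theorem of Ordentlich and Polyanskiy [1, Theorem 1] gives a scheme with
$$\mathrm{err}_{ij}\le \nu_{ij}\Big[(\Gamma^2+o(1))\,n\rho_{ij}^2+\Gamma-\Gamma^2+o(1)\Big]+n^{-8}.\tag{1}$$
It applies whenever the nonzero entries have magnitudes in $[M_0^{-1},M_0]$, where $M_0=n^{10}2^{2000}$. They also prove $D_n\ge\Gamma$ [1, Theorem 2], so (1) is optimal on Gaussian average.

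For correlated columns the bracket in (1) is of order $n$. A second scheme [1, Theorem 3], which is not Gaussian-optimal, achieves
$$\mathrm{err}_{ij}\le\nu_{ij}(V_{\rm OP}+o(1))+n^{-8},\qquad V_{\rm OP}=\frac{2\cdot2^{2R}-1}{(2^{2R}-1)^2}.\tag{2}$$
This is still the worst-case bound given in the 2026 survey [2]. Both schemes use high-dimensional lattices with no known efficient encoder.

In the one-sided case, Balasubramanian, Bhandari and Kasiviswanathan [3] recently proved that the minimax constant is $1/(2^{2R}-1)$. This matches the upper bound in [1] and extends a lower bound for unbiased compressors [4]. Fast one-sided quantizers within a constant factor of optimal at high rate appear in [5, 6].

To my knowledge, the two-sided minimax constant was only known to lie between $\max\{\Gamma,1/(2^{2R}-1)\}$ and $V_{\rm OP}$. These bounds differ at every rate. The optimal dependence on $\rho_{ij}$ was not known in either case.

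## 2. New results

Let $\ell(q)=-\ln(1-q)$ and $\beta(q)=(1-q)\ell(q)/q$, with $\beta(1)=0$. Since $\beta=\ell/(e^\ell-1)$, it decreases from 1 to 0. Define $\kappa$ as the largest number in $(0,1]$ for which
$$q_i=1-2^{-2R_i/\kappa}\quad\text{satisfy}\quad\beta(q_1)+\beta(q_2)\le1 .$$
Put $s_i=(1-q_i)/q_i$, $\gamma=\kappa q_1q_2$ and $\Gamma=1-\gamma$. For equal rates, $\kappa$ and $\Gamma$ agree with Section 1. Define
$$\boxed{V(\rho)=\frac1\kappa\left[s_1s_2+(s_1+s_2)(1-\rho^2)+(1-\kappa)\frac{(1-\rho^2)^2}{1+\rho^2}\right].}$$
This function is strictly decreasing in $|\rho|$, and $V(0)=1/\gamma-1=\Gamma/(1-\Gamma)$.

**Theorem 1 (achievability).** Let $L=L_n\to\infty$ arbitrarily slowly. There are encoders of rates $(R_1,R_2)$, using $O(n\log n)$ arithmetic operations per column, and two decoders with the following properties. The bounds hold uniformly over all $A,B$ with entries at most $M_0$ in magnitude.

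(a) The first decoder satisfies
$$\mathrm{err}_{ij}\le\nu_{ij}\big(V(\rho_{ij})+o(1)\big)+n^{-8}\quad\text{for all }i,j.\tag{3}$$

(b) The second decoder satisfies (1) for all $i,j$, and has $D_n\le\Gamma+o(1)$. It also satisfies (3) whenever $|\rho_{ij}|\ge2L/\sqrt n$.

For the converse, call a matrix *regular* if each column $x$ has $\sqrt n/2\le\|\bar x\|\le\|x\|\le2\sqrt n$. For an interval $J\subseteq[-1,1]$, let $r_n(J)$ be the supremum of $\mathrm{err}_{ij}/\nu_{ij}$ over regular $A,B$ and indices with $\rho_{ij}\in J$.

**Theorem 2 (converse).** Consider any sequence of schemes of rates $(R_1,R_2)$ with $\log(ab)=o(n)$.

(a) $D_n\ge\Gamma$. This part holds for all $n,a,b$.

(b) $\liminf r_n([-1,1])\ge V(0)$.

(c) If $D_n\to\Gamma$, or if $r_n([-1,1])\to V(0)$, then for every interval $J$ of positive length,
$$\liminf r_n(J)\ge\sup_{\rho\in J}V(\rho).$$

These theorems improve the previous results in four ways.

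1. Theorem 1(b) keeps the full guarantee (1), while lowering its worst-case normalized error from order $n$ to $O(L^2)$. At each fixed $\rho\ne0$ it achieves $V(\rho)<V_{\rm OP}$. By Theorem 2(c), this profile is optimal among Gaussian-optimal schemes.
2. The minimax constant is exactly $\Gamma/(1-\Gamma)$. Thus (2) is minimax precisely when $R\ge R^*$. As $R\to0$, the true constant is about $1.77/R$, whereas $V_{\rm OP}$ is about $0.52/R^2$.
3. The Gaussian distortion-rate function for arbitrary rates is $1-\kappa q_1q_2$.
4. All these limits are attained with near-linear-time encoders.

| $R_1=R_2$ | previous minimax lower bound | $V_{\rm OP}$ | $V(0)$ | $V(0.5)$ | $V(0.9)$ |
|---|---|---|---|---|---|
| 0.25 | 2.41 | 10.66 | 6.08 | 3.92 | 1.17 |
| 1 | 0.438 | 0.778 | 0.778 | 0.611 | 0.238 |
| 4 | 0.00780 | 0.00786 | 0.00786 | 0.00590 | 0.00151 |

Summing (3) gives a Frobenius bound in which $\|\bar A^\top\bar B\|_F^2$ has a negative coefficient:
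$$E\|C-\hat C\|_F^2\le\Big(\frac{\Gamma}{1-\Gamma}+o(1)\Big)\frac{\|\bar A\|_F^2\|\bar B\|_F^2}{n}-\frac{s_1+s_2}{\kappa n}\|\bar A^\top\bar B\|_F^2+ab\,n^{-8}.$$

**Scope.** Theorem 2(a) for equal rates or $R_2=\infty$ is in [1], and Theorem 2(b) for $R_2=\infty$ is the result of [3]. Parts (b) and (c) concern entrywise guarantees. The $o(1)$ terms in Theorem 1 decay slowly, and no claim is made about practical dimensions.

The hypothesis in Theorem 2(c) cannot be dropped. The proof of (3) works for every $\kappa\in(0,1]$, and a sufficiently small $\kappa$ gives a smaller error near $|\rho|=1$, at the expense of $\rho=0$.

**Borrowed ideas.** The construction combines:

- dimension reduction at low rates [1] and the randomized Hadamard transform [7];
- the unbiased ratio scaling of DRIVE and RaBitQ [8, 9], which produces the factor $1-\rho^2$;
- blockwise spherical codebooks (compare [10]);
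- the use of known norms in random projections [11], which produces the factor $(1-\rho^2)^2/(1+\rho^2)$;
- a Hodges-type threshold.

The converse uses correlation shifting by a common Gaussian component [12], the Hodges–Lehmann information-inequality method [13], and a chain-rule argument from the Gaussian CEO problem [14]. Its main new steps are Lemma 5 and Proposition 6. They show that optimality for independent inputs constrains a code enough to bound its error sharply at every correlation.

## 3. Proof of Theorem 1

We first treat unit vectors $x,y\in\mathbb R^n$ with $x^\top y=\rho$. All estimates are uniform in $x,y$. For scalar random variables, $\|\cdot\|_p$ is the $L^p$ norm.

Choose integers $m\to\infty$ with $m=o(L)$ and $m=o(\log\log n)$. Set $d=m\lfloor\kappa n/m\rfloor$.

### 3.1 The sketch

Let $n'$ be the least integer of the form $2^j12^k$ that is at least $n$. Since $\log_212$ is irrational, $n'/n\to1$. Kronecker products of Hadamard matrices of orders 2 and 12 give an orthogonal matrix with entries $\pm1/\sqrt{n'}$. It can be applied in $O(n\log n)$ operations.

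Pad $x,y$ with zeros, multiply their coordinates by common iid random signs, and apply this matrix. Call the results $x',y'$. Sample $d$ common coordinates without replacement, in random order, and multiply by $\sqrt{n'/d}$. This gives $u,v\in\mathbb R^d$, with $\|u\|^2,\|v\|^2\le n'/d=O(1)$. Split them into blocks $u_k,v_k\in\mathbb R^m$.

For coefficients $\alpha_0,\alpha_1,\alpha_2\in[-1,1]$, let
$$\Theta=\tfrac{\alpha_0}2(xy^\top+yx^\top)+\alpha_1xx^\top+\alpha_2yy^\top,\qquad w_j=n'(\alpha_0x_j'y_j'+\alpha_1x_j'^2+\alpha_2y_j'^2).$$
Let $\bar w_p$ be the average of $w_j$ over $p$ coordinates sampled without replacement. Then
$$E\bar w_p=\operatorname{tr}\Theta,\qquad \operatorname{Var}\bar w_p\le\frac{2(n'-p)}{p(n'-1)}\|\Theta\|_F^2,\qquad\|\bar w_p-\operatorname{tr}\Theta\|_4=O(p^{-1/2}).\tag{4}$$

To see this, note that the average of all the $w_j$ equals $\operatorname{tr}\Theta$ for every choice of signs. Each $w_j$ is distributed as $\sigma^\top\Theta\sigma$ for a uniform sign vector $\sigma$. It therefore has variance at most $2\|\Theta\|_F^2$, and bounded fourth moment by Khintchine's inequality. The variance bound is now the usual finite-population formula. The fourth-moment bound is immediate for sampling with replacement. Sampling without replacement does not increase expectations of convex functions of the sum [15, Theorem 4].

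### 3.2 Quantizing the blocks

Define acute angles by $\sin\theta_i=2^{-R_i/\kappa+m^{-1/2}}$, so that $\tan^2\theta_i\to s_i$. The sphere $S^{m-1}$ can be covered by $m^{O(1)}\sin^{-m}\theta_i$ caps of angular radius $\theta_i$. Indeed, a cap of radius $\theta_i-1/m$ has measure at least $m^{-O(1)}\sin^m\theta_i$. By a union bound, the stated number of random such caps can cover a $1/m$-net of size $m^{O(m)}$. Fix the centers as a codebook.

For each block and each encoder, rotate the codebook by an independent Haar orthogonal matrix, included in $\omega$. Let $c_k$ be the rotated codeword closest in angle to $u_k$, and set
$$\lambda_k=\|u_k\|^2/(c_k^\top u_k),$$
with $\lambda_k=0$ if $u_k=0$. Put $\Delta=(md)^{-1/2}$. Round $\lambda_k$ randomly and without bias to an adjacent multiple $j_k\Delta$. The reconstruction is $\hat u_k=j_k\Delta c_k$.

The encoder sends the codeword indices, the integers $j_k$, and $\|u\|^2$ to accuracy $1/n$. The second encoder does the same with $v$. If $R_2=\infty$, take $\hat v=v$.

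**Rate and time.** Since $\lambda_k\le\|u_k\|/\cos\theta_1$ and $\|u\|=O(1)$, the average of the $j_k$ is always $O(m)$. Encode an integer $j$ by a prefix code of length $O(\log(2+j))$. By concavity, the total message length is always at most
$$d\Big(\frac{R_1}\kappa-m^{-1/2}+O\Big(\frac{\log m}m\Big)\Big)+O(\log n)\le nR_1-\sqrt n$$
for large $n$. Exhaustive search in all the blocks costs $n2^{O(m)}=O(n\log n)$ operations.

**Error.** The vector $\lambda_kc_k-u_k$ is orthogonal to $u_k$ and has norm at most $\|u_k\|\tan\theta_1$. Its law is invariant under orthogonal maps fixing $u_k$. Given $u,v$, the errors $\hat u_k-u_k$ and $\hat v_k-v_k$ are therefore all independent and centered. Their covariances $S_k,S_k'$ satisfy
$$S_k\preceq\frac{\tan^2\theta_1}{m-1}\big(\|u_k\|^2I-u_ku_k^\top\big)+\Delta^2I,$$
and likewise for $S_k'$.

Put $t=\hat u^\top\hat v$ and $e_k=\hat u_k^\top\hat v_k-u_k^\top v_k$. The conditional variance of $e_k$ is $v_k^\top S_kv_k+u_k^\top S_k'u_k+\operatorname{tr}S_kS_k'$. The terms involving $\Delta$ contribute $O(\Delta^2+d\Delta^4)=o(1/n)$ in total. For each $k$, the other terms are at most
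$$\frac{1+o(1)}{m-1}\Big[(s_1+s_2)\big(\|u_k\|^2\|v_k\|^2-(u_k^\top v_k)^2\big)+s_1s_2\|u_k\|^2\|v_k\|^2\Big].$$
By (4) with $p=m$, we have $E\|u_k\|^2\|v_k\|^2\le(m/d)^2(1+2/m)$ and $E(u_k^\top v_k)^2\ge(m/d)^2\rho^2$. Hence
$$nE(t-u^\top v)^2\le\frac{s_1s_2+(s_1+s_2)(1-\rho^2)}\kappa+o(1).\tag{5}$$

Also $|e_k|=O(\|u_k\|^2+\|v_k\|^2+\Delta^2)$, so $\|e_k\|_4=O(m/d)$. The $e_k$ are conditionally independent and centered, so $E(\sum e_k)^4\le3(\sum\|e_k\|_4^2)^2$. Together with (4), this gives
$$\|t-\rho\|_4=O(\sqrt{m/n}).\tag{6}$$

### 3.3 The first decoder

Let $z=\|u\|^2+\|v\|^2-2$ and $\chi(t)=t/(1+t^2)$. Define
$$\hat\rho=t-\chi(t)z .$$
Using the transmitted norms in $z$ changes this by $O(1/n)$, which affects none of the estimates below. Decompose
$$\hat\rho-\rho=(t-u^\top v)+\big(u^\top v-\rho-\chi(\rho)z\big)+\big(\chi(\rho)-\chi(t)\big)z .$$

The function $\chi$ is bounded and 1-Lipschitz, and $\|z\|_4=O(n^{-1/2})$ by (4). By (6), the last term has $L^2$ norm $O(\sqrt m/n)=o(n^{-1/2})$.

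The first two terms are centered and orthogonal. The second is $\bar w_d-\operatorname{tr}\Theta$ with $\alpha_0=1$ and $\alpha_1=\alpha_2=-\chi(\rho)$. For this choice,
$$2\|\Theta\|_F^2=1+\rho^2-8\rho\chi(\rho)+4(1+\rho^2)\chi(\rho)^2=\frac{(1-\rho^2)^2}{1+\rho^2}.$$
Therefore (4)–(6) show that $\varepsilon=\sqrt n(\hat\rho-\rho)$ satisfies
$$E\varepsilon=o(1),\qquad E\varepsilon^2\le V(\rho)+o(1),\qquad E\varepsilon^4=O(m^2)=o(L^2).\tag{7}$$

### 3.4 The second decoder

Let $\hat\rho'=\gamma\hat\rho$ if $\sqrt n|\hat\rho|\le L$, and $\hat\rho'=\hat\rho$ otherwise. Put $h=\sqrt n\rho$ and $\varepsilon'=\sqrt n(\hat\rho'-\rho)$. Then
$$E\varepsilon'^2\le E(\gamma\varepsilon-\Gamma h)^2+E\big[\varepsilon^2\mathbf 1_{|h+\varepsilon|>L}\big].$$
If $|h|\le L/2$, the last term is at most $4E\varepsilon^4/L^2=o(1)$. Otherwise it is $O(1)=o(h^2)$. Since $\gamma^2V(0)=\Gamma-\Gamma^2$, (7) gives
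$$E\varepsilon'^2\le\Gamma-\Gamma^2+\Gamma^2h^2+o(1)(1+h^2).$$

If $|h|\ge2L$, shrinkage occurs only when $|\varepsilon|\ge L$. In that case
$$E(\varepsilon'-\varepsilon)^2\le L^2\Pr(|\varepsilon|\ge L)\le E\varepsilon^4/L^2=o(1),$$
so $E\varepsilon'^2\le V(\rho)+o(1)$.

### 3.5 Matrices

Apply the construction to the normalized centered columns, using any unit vector for a zero column. Clip the estimate of $\rho_{ij}$ to $[-1,1]$, which cannot increase its error. Substitute it into
$$C_{ij}=\|\bar a_i\|\|\bar b_j\|\rho_{ij}+n\,\mathrm{mean}(a_i)\,\mathrm{mean}(b_j).$$
All the quantities here are polynomially bounded. Describing each norm and mean with $O(\log n)$ bits therefore changes the squared error by at most $n^{-8}$. These bits fit in the spare $\sqrt n$. This proves the entrywise claims.

Replace any column that violates the entry bound by zero. For Gaussian inputs this has negligible effect. For such inputs, $E\nu_{ij}=(n-1)^2/n$ and $E[\nu_{ij}n\rho_{ij}^2]=n-1$. Thus (1) gives $D_n\le\Gamma+o(1)$. ∎

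## 4. The Gaussian converse

### 4.1 Reduction to two vectors

Mutual information is now measured in nats. A *protocol* has shared randomness $\omega$, messages $W_1,W_2$, and a bounded estimate $g(W_1,W_2,\omega)$ of $X^\top Y$. The messages are generated from $(X,\omega)$ and $(Y,\omega)$ respectively, with independent private coins. For standard Gaussian $X,Y\in\mathbb R^n$, we require
$$2I(X;W_1\mid\omega)\le n\kappa\ell(q_1),\qquad 2I(Y;W_2\mid\omega)\le n\kappa\ell(q_2).\tag{8}$$
Note that $\kappa\ell(q_i)=2R_i\ln2$. If $R_2=\infty$, we require instead that $(W_2,\omega)$ determine $Y$.

Let $\mathcal R(\rho)=E(g-X^\top Y)^2/n$ when the coordinate pairs of $(X,Y)$ are iid standard Gaussian with correlation $\rho$. Define
$$\mu_1=E[X\mid W_1,\omega],\qquad\mu_2=E[Y\mid W_2,\omega],\qquad M_i=E[\mu_i\mu_i^\top\mid\omega].$$
These definitions do not depend on $\rho$.

Every scheme gives a protocol. The first party places $X$ in a privately chosen uniform column $\mathsf i$ of $A$ and fills the other columns with independent Gaussians. It sends $W_1=(\mathsf i,f_1(A,\omega))$. Since the columns are independent,
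$$I(X;W_1\mid\omega)=\frac1a\sum_iI(a_i;f_1\mid\omega)\le\frac1aI(A;f_1\mid\omega)\le nR_1\ln2 .$$
The second party does the same with a column $\mathsf j$. Let $g$ be $\hat C_{\mathsf{ij}}$ clipped to $[-4n,4n]$.

At $\rho=0$, the conditional mean of $X^\top Y$ given the messages and $\omega$ is $\mu_1^\top\mu_2$. Therefore
$$D_n\ge1-\tfrac1nE\operatorname{tr}M_1M_2.\tag{9}$$

Now let $\rho$ range over a compact subset of the interior of $J$. With probability $1-e^{-\Omega(n)}$, both matrices are regular and $\rho_{\mathsf{ij}}\in J$. On this event clipping only helps. The complementary event contributes $o(1)$ by Cauchy–Schwarz. Since $E\|X\|^2\|Y\|^2\le n^2+2n$, we obtain, uniformly,
$$\mathcal R(\rho)\le(1+o(1))\,r_n(J)+o(1).\tag{10}$$

### 4.2 A trace bound and its near-equality case

We use the Gaussian maximum-entropy bound in the following form. Suppose $S\sim N(0,I_n)$ is independent of $\Omega$. Let $\mu=E[S\mid W,\Omega]$ and $M=E[\mu\mu^\top\mid\Omega]$. Then
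$$0\preceq M\preceq I,\qquad-E\ln\det(I-M)\le2I(S;W\mid\Omega).\tag{11}$$

For random scalars, vectors or matrices, write $F\simeq F'$ if $E\|F-F'\|_F^2=o(n)$. If an $n\times n$ matrix satisfies $F\simeq0$ and $F'$ has bounded operator norm, then $E\operatorname{tr}FF'=o(n)$ by Cauchy–Schwarz.

**Lemma 3.** Let $M_1,M_2$ be random matrices with $0\preceq M_i\preceq I$ and $-E\ln\det(I-M_i)\le n\kappa\ell(q_i)$. If $R_2=\infty$, assume $M_2=I$. Then
$$E\operatorname{tr}M_1M_2\le\gamma n .$$
If $E\operatorname{tr}M_1M_2\ge\gamma n-o(n)$, there is an orthogonal projection $P$, a function of $M_1$, with
$$E\operatorname{tr}P=\kappa n+o(n),\qquad M_1\simeq q_1P,\qquad M_2\simeq q_2P .$$
When $R_2=\infty$, we may take $P=I$.

*Proof.* First suppose $R_2<\infty$. Put $\lambda_1=q_2(1-q_1)$, $\lambda_2=q_1(1-q_2)$, and
$$\Phi(x,y)=xy-\lambda_1\ell(x)-\lambda_2\ell(y),\qquad(x,y)\in[0,1)^2 .$$
Let $c=\Phi(q_1,q_2)=q_1q_2(1-\beta(q_1)-\beta(q_2))$. The definition of $\kappa$ gives $c\ge0$ and $\kappa c=c$. Since $\beta(q)>1-q$, it also gives $q_1+q_2>1$.

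Interior critical points satisfy $y(1-x)=\lambda_1$ and $x(1-y)=\lambda_2$. They therefore lie on the line $y-x=q_2-q_1$. Along this line the derivative of $\Phi$ is
$$(q_1-x)(x-1+q_2)\Big(\frac1{1-x}+\frac1{1-y}\Big).$$
So the only critical point other than $(q_1,q_2)$ is $(1-q_2,1-q_1)$, where $\Phi<c$. On the axes, $\Phi<0$ except at the origin. Also $\Phi\to-\infty$ as $\max(x,y)\to1$. Hence $\Phi\le c$, with equality only at $(q_1,q_2)$ and possibly at the origin.

Let $(x,y)$ be the $j$-th largest eigenvalues of $(M_1,M_2)$, for a uniformly random $j$. Von Neumann's trace inequality gives
$$\tfrac1nE\operatorname{tr}M_1M_2\le E[xy]\le E\Phi+\kappa(q_1q_2-c)=\gamma-E(c-\Phi)\le\gamma .$$

In the near-equality case, $E(c-\Phi)\to0$ and $E[xy]\to\gamma$. Thus the law of $(x,y)$ converges to $(1-\kappa)\delta_{(0,0)}+\kappa\delta_{(q_1,q_2)}$. Let $P_i$ project onto the eigenspaces of $M_i$ with eigenvalue above $q_i/2$. Then $M_i\simeq q_iP_i$ and $E\operatorname{tr}P_i=\kappa n+o(n)$. Near-equality now gives $E\operatorname{tr}P_1P_2=\kappa n+o(n)$, so $P_1\simeq P_2$. Take $P=P_1$.

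If $R_2=\infty$, then $\kappa=q_2=1$. Apply the tangent inequality $x\le q_1+(1-q_1)(\ell(x)-\ell(q_1))$ to the eigenvalues of $M_1$. It is strict unless $x=q_1$, so both conclusions follow in the same way. ∎

Equations (8), (9), (11) and Lemma 3 prove **Theorem 2(a)**.

Call a sequence of protocols *efficient* if $E\operatorname{tr}M_1M_2\ge\gamma n-o(n)$. By (9), schemes with $D_n\to\Gamma$ give efficient protocols.

## 5. The minimax converse

Let $\rho\ge0$ be bounded away from 1, and put $\tau=1-\rho$. Write
$$X=Z+X',\qquad Y=Z+Y',$$
where $Z\sim N(0,\rho I)$ and $X',Y'\sim N(0,\tau I)$ are independent. Let $E_Z$ denote conditional expectation given $(Z,\omega)$. Define
$$\hat X=E[X'\mid Z,W_1,\omega],\quad\hat Y=E[Y'\mid Z,W_2,\omega],\quad K_1=E_Z\hat X\hat X^\top,\quad K_2=E_Z\hat Y\hat Y^\top .$$
The chain rule gives
$$I(X';W_1\mid Z,\omega)=I(X;W_1\mid\omega)-I(Z;W_1\mid\omega),\tag{12}$$
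and likewise for $Y'$. By (11), the matrices $K_1/\tau$ and $K_2/\tau$ satisfy the hypotheses of Lemma 3.

Call functions of $(Z,\omega,X',W_1)$ *left variables*, and functions of $(Z,\omega,Y',W_2)$ *right variables*. Left and right variables are independent given $(Z,\omega)$. So for left vectors $u,u'$ and right vectors $v,v'$,
$$E[(u^\top v)(u'^\top v')]=E\big\langle E_Z[uu'^\top],\,E_Z[vv'^\top]\big\rangle_F.\tag{13}$$

Put $G=g-n\rho$ and $Q=X^\top Y-n\rho$. Then $n\mathcal R(\rho)=E(G-Q)^2$ and $EQ^2=n(1+\rho^2)$.

**Lemma 4.** Suppose $\mathcal R$ is uniformly bounded on closed intervals $J_n\subset[0,1)$ that are bounded away from 1 and satisfy $\sqrt n|J_n|\to\infty$. Then at some $\rho=\rho_n\in J_n$,
$$EG^2=O(n),\qquad E[G\,\hat X^\top\hat Y]=E[G\,X'^\top Y']=\tau^2n+o(n).\tag{14}$$

*Proof.* Let $\psi(\rho)=Eg$, which is smooth because $g$ is bounded. The risk bound gives $EG^2=O(n)$ and $\psi(\rho)=n\rho+O(\sqrt n)$ on $J_n$. By the mean value theorem, $\psi'(\rho_n)=n+o(n)$ for some $\rho_n\in J_n$.

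Giving $(X',Y')$ cross-covariance $\delta I$ changes the correlation of $(X,Y)$ to $\rho+\delta$. The derivative at $\delta=0$ of the log-density of $(X',Y')$ is $X'^\top Y'/\tau^2$. Thus $E[G\,X'^\top Y']=\tau^2\psi'(\rho)$. Conditioning on $(Z,W_1,W_2,\omega)$ replaces $X'^\top Y'$ by $\hat X^\top\hat Y$. ∎

*Proof of Theorem 2(b).* Pass to a subsequence realizing the liminf, which we may assume is finite. By (10), Lemma 4 applies with $J_n=[0,n^{-1/4}]$.

At the resulting $\rho_n$, we have $E(Q-X'^\top Y')^2=2n\rho_n=o(n)$. Hence $E[GQ]=n+o(n)$, and $n\mathcal R(\rho_n)=EG^2-n+o(n)$. By (13), $E(\hat X^\top\hat Y)^2=E\operatorname{tr}K_1K_2$. Cauchy–Schwarz in (14), followed by Lemma 3, gives
$$\mathcal R(\rho_n)\ge\frac{(1-o(1))\,n}{E\operatorname{tr}K_1K_2}-1-o(1)\ge\frac1\gamma-1-o(1).\tag{15}$$
Now apply (10). ∎

## 6. Optimality of the whole profile

We keep the notation of Section 5. For efficient protocols, let $P=P(\omega)$ be the projection that Lemma 3 gives for $M_1,M_2$. Put $k_i=\tau/(\tau+s_i)$. Define two versions of the quantization noise:
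$$\tilde N_1=P(\mu_1/q_1-X),\qquad N_1=P(\hat X/k_1-X').$$
Define $\tilde N_2,N_2$ in the same way. The first version is a function of $(X,W_1,\omega)$, while the second satisfies $E_ZN_1=0$ exactly. The next lemma lets us use both properties.

**Lemma 5.** For efficient protocols and any sequence $\rho=\rho_n\ge0$ bounded away from 1,
$$K_i\simeq\tau k_iP,\qquad N_i\simeq\tilde N_i,\qquad E\|\tilde N_i\|^2=\kappa s_in+o(n).$$

*Proof.* If $i=2$ and $R_2=\infty$, then $K_2=\tau I$ and both noises vanish. In the other cases it suffices by symmetry to treat $i=1$. We drop the index.

Use $M\simeq qP$, $E[\mu X^\top\mid\omega]=M$ and $E[X'\mid X,W,\omega]=\tau X$. They give
$$E\|\tilde N\|^2=E\operatorname{tr}P(M/q^2-2M/q+I)=\kappa sn+o(n),$$
$$E\tilde N^\top X'=\tau E\operatorname{tr}P(M/q-I)=o(n).$$

Since $E[Z\mid W,\omega]=\rho\mu$, applying (11) to $Z/\sqrt\rho$ gives
$$2I(Z;W\mid\omega)\ge-E\ln\det(I-\rho M)=n\kappa\ell(\rho q)+o(n).$$
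This is trivial if $\rho=0$. The equality holds because $\ln\det(I-\rho M)$ is $O(\sqrt n)$-Lipschitz in Frobenius norm on $0\preceq M\preceq I$.

We have $1-k=(1-q)/(1-\rho q)$, so $\ell(k)=\ell(q)-\ell(\rho q)$. Equations (8), (11) and (12) therefore give
$$-E\ln\det(I-K/\tau)\le n\kappa\ell(k)+o(n).$$
Set $\Sigma=I-kP$ and $\Lambda=\Sigma^{-1/2}(I-K/\tau)\Sigma^{-1/2}$. The last inequality says that $E\ln\det\Lambda\ge-o(n)$.

Now compare $\hat X$ with the linear estimate
$$X^*=kP(\mu/q-Z)=k(PX'+\tilde N),$$
which is a function of $(Z,W,\omega)$. The two moment identities above and $ks=\tau(1-k)$ give
$$E\|\Sigma^{-1/2}(X'-X^*)\|^2=(1-\kappa)\tau n+\kappa n\frac{(1-k)^2\tau+k^2s}{1-k}+o(n)=\tau n+o(n).$$
By orthogonality of conditional expectation, the left side equals $\tau E\operatorname{tr}\Lambda+E\|\Sigma^{-1/2}(\hat X-X^*)\|^2$. Since $\Sigma\preceq I$, it follows that
$$\tau E[\operatorname{tr}\Lambda-n-\ln\det\Lambda]+E\|\hat X-X^*\|^2\le o(n).$$

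The eigenvalues of $\Lambda$ lie in $(0,1/(1-k)]$ almost surely. On that interval, $x-1-\ln x\ge(1-k)^2(x-1)^2/2$. Also $k$ is bounded away from 0 and 1. Thus $\Lambda\simeq I$ and $\hat X\simeq X^*$. The first gives $K\simeq\tau kP$. The second gives $N-\tilde N=P(\hat X-X^*)/k\simeq0$. ∎

Since $E_Z\hat XX'^\top=K_1$, Lemma 5 implies
$$\begin{aligned}E_ZN_1X'^\top&=P(K_1/k_1-\tau I)\simeq0,\\ E_ZN_1N_1^\top&=P\big((k_1^{-2}-2k_1^{-1})K_1+\tau I\big)P\simeq s_1P .\end{aligned}\tag{16}$$
Both matrices have bounded operator norm, because $0\preceq K_1\preceq\tau I$. The same statements hold for $N_2$ and $Y'$.

**Proposition 6.** For efficient protocols and every closed interval $J'\subset(-1,1)\setminus\{0\}$ of positive length,
$$\liminf_n\ \sup_{\rho\in J'}\mathcal R(\rho)\ge\min_{\rho\in J'}V(\rho).$$

*Proof.* Changing the signs of $Y$ and $g$ preserves efficiency, so assume $J'\subset(0,1)$. Pass to a subsequence realizing the liminf, which we may assume is finite. Work at the point $\rho=\rho_n\in J'$ given by Lemma 4.

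We construct a statistic that is correlated with $G$ and nearly orthogonal to $Q$. Put $H=P-\kappa I$, so that $E\operatorname{tr}H=o(n)$ and $E\operatorname{tr}H^2=\kappa(1-\kappa)n+o(n)$. Define:

| $j$ | $T_j$ | $U_j$ | $\alpha_j$ |
|---|---|---|---|
| 1 | $N_1^\top N_2$ | $N_1^\top N_2$ | $1$ |
| 2 | $\tilde N_1^\top(Y-\rho X)$ | $N_1^\top Y'$ | $1+\rho$ |
| 3 | $(X-\rho Y)^\top\tilde N_2$ | $X'^\top N_2$ | $1+\rho$ |
| 4 | $(X-\rho Y)^\top H(Y-\rho X)+\rho(1-\rho^2)\operatorname{tr}H$ | $X'^\top HY'$ | $(1+\rho)^2$ |
| 5 | $Q$ | $X'^\top Y'$ | not used |

**Step 1: second moments.** By (13) and (16), each $EU_j^2$ is $O(n)$. Up to $o(n)$,
$$ET_1^2=\kappa s_1s_2n,\qquad ET_2^2=\kappa s_1(1-\rho^2)n,\qquad ET_3^2=\kappa s_2(1-\rho^2)n,$$
$$ET_4^2=\kappa(1-\kappa)(1-\rho^2)^2(1+\rho^2)n .$$
The first identity follows from (13) and (16). The second holds because $Y-\rho X$ is independent of $(X,W_1,\omega)$, and the third is symmetric. For the fourth, diagonalize $H$. Corresponding coordinates of $X-\rho Y$ and $Y-\rho X$ have variance $1-\rho^2$ and correlation $-\rho$.

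**Step 2: replacing $T_j$ by $U_j$.** Let $F$ be any function of $(X,Y,W_1,W_2,\omega)$ with $EF^2=O(n)$. We claim that
$$E[FT_j]=\alpha_jE[FU_j]+o(n)\qquad(j\le4).\tag{17}$$

Let $\eta=\tau Z-\rho(X'+Y')$. This Gaussian vector has covariance $\rho(1-\rho^2)I$ and is uncorrelated with $(X,Y)$. It is therefore independent of $(X,Y,W_1,W_2,\omega)$. Moreover,
$$(1+\rho)X'=X-\rho Y-\eta,\qquad(1+\rho)Y'=Y-\rho X-\eta .$$
Averaging over $\eta$ proves (17) for $j=4$. It also shows that $E[FT_2]=(1+\rho)E[F\tilde N_1^\top Y']$. Since $Y'$ is independent of all left variables, Lemma 5 gives $\tilde N_1^\top Y'\simeq U_2$. This proves the case $j=2$. The case $j=3$ is symmetric, and $j=1$ is trivial.

**Step 3: near-orthogonality.** First, $E[U_jU_l]=o(n)$ whenever $j<l$. For $(j,l)=(4,5)$, the expectation is $\tau^2E\operatorname{tr}H$. In every other case, one matrix in (13) is $E_ZN_1X'^\top$ or $E_ZN_2Y'^\top$, possibly multiplied by $H$. That matrix is $\simeq0$ by (16), and the other has bounded operator norm.

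Next, expand $T_l$ using $X=Z+X'$ and $Y=Z+Y'$. With $\tilde N_1^\top Y'\simeq U_2$ and $X'^\top\tilde N_2\simeq U_3$, this gives
$$T_l\simeq\alpha_l'U_l+(\text{a left variable})+(\text{a right variable}),$$
where $\alpha_4'=1+\rho^2$ and the other $\alpha_l'$ equal 1. Each $U_j$ is the inner product of a left vector and a right vector, both centered under $E_Z$. It is therefore orthogonal to every square-integrable left or right variable.

For $j<l$, we may take $F=T_l$ in (17). We obtain
$$E[T_jT_l]=\alpha_j\alpha_l'E[U_jU_l]+o(n)=o(n).$$
Set $T=T_1+T_2+T_3+T_4/(1+\rho^2)$. By Step 1,
$$ET^2=\kappa^2V(\rho)n+o(n),\qquad E[QT]=o(n).\tag{18}$$

**Step 4: correlation with the estimate.** Given $(Z,W_1,W_2,\omega)$, the vectors $X',Y'$ are independent. The conditional means of $N_1,N_2$ are $(s_1/\tau)P\hat X$ and $(s_2/\tau)P\hat Y$. So the conditional means of $U_1,\dots,U_4$ are
$$\frac{s_1s_2}{\tau^2}\hat X^\top P\hat Y,\qquad\frac{s_1}\tau\hat X^\top P\hat Y,\qquad\frac{s_2}\tau\hat X^\top P\hat Y,\qquad\hat X^\top P\hat Y-\kappa\hat X^\top\hat Y .$$
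By (13) and Lemma 5,
$$E\big(\hat X^\top(I-P)\hat Y\big)^2\le E\operatorname{tr}(I-P)K_1=o(n).$$
Hence (14) gives $E[G\,\hat X^\top P\hat Y]=\tau^2n+o(n)$. Apply (17) with $F=G$, and use $(1+\rho)\tau=1-\rho^2$:
$$E[GT]=n\Big[s_1s_2+(s_1+s_2)(1-\rho^2)+(1-\kappa)\frac{(1-\rho^2)^2}{1+\rho^2}\Big]+o(n)=\kappa V(\rho)n+o(n).$$

The function $V$ is bounded away from zero on $J'$. Combining this identity with (18) and Cauchy–Schwarz gives
$$\mathcal R(\rho)\ge\frac{\big(E[(G-Q)T]\big)^2}{n\,ET^2}=V(\rho)-o(1).\qquad∎$$

*Proof of Theorem 2(c).* Let $J'$ be a closed interval of positive length in the interior of $J$, with $0\notin J'$. By continuity of $V$, it suffices to show that $\liminf r_n(J)\ge\min_{J'}V$ for every such $J'$.

If $D_n\to\Gamma$, the associated protocols are efficient. The claim then follows from Proposition 6 and (10).

Suppose instead that $r_n([-1,1])\to V(0)$. By (10) and (15), there are correlations $\delta_n\to0$ at which $E\operatorname{tr}K_1K_2\ge\gamma n-o(n)$.

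Build a new protocol by adding $Z_0\sim N(0,\delta_nI)$ to the shared randomness. It runs the old protocol on
$$Z_0+\sqrt{1-\delta_n}\,X,\qquad Z_0+\sqrt{1-\delta_n}\,Y,$$
and outputs $(g-n\delta_n)/(1-\delta_n)$. By (12), it satisfies (8). Its matrices $M_i$ are the old matrices $K_i/(1-\delta_n)$ at correlation $\delta_n$, so it is efficient.

The modified inputs have correlation $\delta_n+(1-\delta_n)\rho$. Their inner product differs from $n\delta_n+(1-\delta_n)X^\top Y$ by a term of second moment $O(n\delta_n)=o(n)$. Apply (10) on a slightly larger interval than $J'$. It shows that the new protocol has risk at most $(1+o(1))r_n(J)+o(1)$, uniformly on $J'$. Proposition 6 completes the proof. ∎

## References

1. O. Ordentlich and Y. Polyanskiy, *Optimal quantization for matrix multiplication*, arXiv:2410.13780.
2. O. Ordentlich and Y. Polyanskiy, *High-rate quantized matrix multiplication I*, arXiv:2601.17187.
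3. K. Balasubramanian, S. Bhandari and S. P. Kasiviswanathan, *Query-dependent reading for quantized inner-product estimation: a minimax separation*, arXiv:2610.24890.
4. M. Safaryan, E. Shulgin and P. Richtárik, *Uncertainty principle for communication compression in distributed and federated learning and the search for an optimal compressor*, Information and Inference, 2022.
5. Y. Feng, P. Indyk, M. Kapralov, D. Krachun and B. Prokhorov, *DASHQuant: provable quantization with a single randomized Hadamard transform*, arXiv:2605.13810.
6. H. Lin, V. Mirrokni and D. P. Woodruff, *Pairwise-independent dithering for single-stage Hadamard quantization*, arXiv:2608.02564.
7. N. Ailon and B. Chazelle, *The fast Johnson–Lindenstrauss transform and approximate nearest neighbors*, SIAM J. Comput., 2009.
8. S. Vargaftik et al., *DRIVE: one-bit distributed mean estimation*, NeurIPS, 2021.
9. J. Gao and C. Long, *RaBitQ: quantizing high-dimensional vectors with a theoretical error bound for approximate nearest neighbor search*, SIGMOD, 2024.
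10. H. Ann, J. Lee and M. Oh, *Block-sphere vector quantization*, arXiv:2605.19972.
11. P. Li, T. Hastie and K. Church, *Improving random projections using marginal information*, COLT, 2006.
12. U. Hadar, J. Liu, Y. Polyanskiy and O. Shayevitz, *Communication complexity of estimating correlations*, STOC, 2019; arXiv:1901.09100.
13. J. L. Hodges and E. L. Lehmann, *Some applications of the Cramér–Rao inequality*, Second Berkeley Symposium, 1951.
14. Y. Oohama, *The rate-distortion function for the quadratic Gaussian CEO problem*, IEEE Trans. Inf. Theory, 1998.
15. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc., 1963.
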